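\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Multivariable $q$-Racah polynomials on two cuts]
{Multivariable $q$-Racah polynomials on two cuts\\
and the classification of truncation conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Koornwinder polynomials in $n$ variables are known to be orthogonal on a finite grid when $t_0t_1t^{n-1}=q^{-N}$. For $q$ not a root of unity we determine all parameter values at which the Koornwinder operator is symmetric with respect to a nonzero functional of finite support. The list contains a truncation for which the variables are distributed over two cuts, so that the grid is labeled by pairs of partitions. We find the spectrum on this grid, decide exactly when the polynomials form an orthogonal basis, and express the norms and the total mass as products. Three parameter domains are given on which the weights are positive, both for real $q$ and for $|q|=1$. Another truncation in the list yields a finite orthogonal system on a cylindric grid.
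\end{abstract}

\maketitle

\section{Introduction}
Koornwinder's polynomials \cite{Ko} extend the Askey-Wilson polynomials to $n$ variables and depend on six parameters $q,t,t_0,\ldots,t_3$. Van Diejen and Stokman \cite{DS} showed that for generic parameters subject to
\begin{equation}\label{onecut}
t_0t_1t^{n-1}=q^{-N}
\end{equation}
they become a finite orthogonal system, generalizing the $q$-Racah polynomials \cite{AW}. Both the grid and the polynomials are then labeled by the partitions in an $n\times N$ rectangle. The duality underlying the norm formula was proved for all parameters by Sahi \cite{Sa}, and the total mass was evaluated in \cite{D3}. The orthogonality was later derived by residue calculus \cite{St} and lifted to elliptic biorthogonal functions by Rains \cite{R2}, on the same grid. Kasatani \cite{Ka} analyzed the polynomial representation of the double affine Hecke algebra under one parameter relation at a time. His relations include $t_0t_1t^{k-1}=q^{-N}$ with $k<n$, which confines only $k$ of the variables.

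In this paper we determine all truncation conditions, for $q$ not a root of unity and with no genericity assumption on the parameters (Theorem~\ref{classthm}). Apart from \eqref{onecut} and the elementary case $t^n=1\neq t$ there are exactly two further types. The first is
\begin{equation}\label{twocut}
t_0t_1t^{k-1}=q^{-N},\qquad t_2t_3t^{l-1}=q^{-M},\qquad k+l=n,
\end{equation}
and the second combines $t_0t_1t^{k-1}=q^{-N}$ with $t^n=q^{-s}$.

Our main concern is to extend the orthogonality and norm theorems of \cite{DS} to \eqref{twocut}, where $q$ and $t$ remain free (Theorems~\ref{orthothm} and~\ref{normthm}). The grid is now labeled by pairs of partitions and the polynomials by single partitions, so the label set has to be found. Moreover, \eqref{twocut} forces $t_0t_1t_2t_3=t^{2-n}q^{-N-M}$, a value at which eigenvalues collide and some of the polynomials have poles. We show that, for $k\geq l$, the polynomials provide an orthogonal basis on the grid if and only if $k-l\leq1$ or $N-M\leq1$. In the other cases the difference operator has Jordan blocks, and we obtain an orthogonal decomposition into generalized eigenspaces with explicit Gram determinants.

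Several ingredients have precedents. In one variable a double truncation leads to the $q$-para-Racah polynomials of Lemay, Vinet and Zhedanov \cite{LVZ}; there the variable runs over the union of two lattices, whereas here the number of variables in each cut is fixed. Particle systems on quadratic lattices with such fixed fillings are studied in \cite{DK}. Our weights are terms of van Diejen's multiple ${}_6\psi_6$ sum \cite{D3}, and the formula for the total mass should be regarded as a terminating case of that sum. The pattern of the eigenvalue collisions resembles the one found by Sergeev and Veselov for Jack-Laurent functions \cite{SV}. Finite-dimensional modules attached to several rectangles are known for symplectic reflection algebras \cite{Mo}. Finally, the conditions in Theorem~\ref{classthm} that involve a single pair of the $t_r$ are $q$-analogues of those in Etingof's classification of the finite-dimensional spherical modules over the rational Cherednik algebra of type $B_n$ \cite{Et}.

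Section~\ref{sec2} collects the known results that we use. The measure with two cuts is introduced in Section~\ref{sec3}, and the norms and completeness are treated in Section~\ref{sec4}. Section~\ref{sec5} contains the classification and the cylindric system, and Section~\ref{sec6} deals with positivity. An enumeration and the proof of the classification are deferred to Appendices~\ref{appa} and~\ref{appb}.

\begin{note}
We put $\mathbb{N}=\{0,1,2,\ldots\}$ and $[i]=1+t+\cdots+t^{i-1}$. The $q$-shifted factorial is defined for $m\in\mathbb{Z}$ by $(a)_0=1$ and $(a)_{m+1}=(1-aq^m)(a)_m$. We abbreviate $(a,b)_m=(a)_m(b)_m$ and $(az^{\pm1})_m=(az,az^{-1})_m$. The symbol $\chi(P)$ is $1$ if $P$ is true and $0$ otherwise.
\end{note}

\section{The Koornwinder polynomials}\label{sec2}
Let $\cH=\cH_n$ be the algebra of Laurent polynomials in $z_1,\ldots,z_n$ invariant under the group $W$ of permutations and inversions of the variables. It has the basis of orbit sums $m_\lambda$, where $\lambda$ runs over
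$\Lambda=\{\lambda\in\mathbb{Z}^n\mid\lambda_1\geq\cdots\geq\lambda_n\geq0\}$.
We write $\mu\leq\lambda$ if $\mu_1+\cdots+\mu_j\leq\lambda_1+\cdots+\lambda_j$ for all $j$. Koornwinder's operator is
\begin{gather*}
D=\sum_{1\leq j\leq n,\ \varepsilon=\pm1}V_{\varepsilon j}(z)\,(T_j^\varepsilon-1),\\
V_{\varepsilon j}(z)=\frac{\prod_{r=0}^3(1-t_rz_j^\varepsilon)}{(1-z_j^{2\varepsilon})(1-qz_j^{2\varepsilon})}
\prod_{i\neq j}\frac{(1-tz_j^\varepsilon z_i)(1-tz_j^\varepsilon z_i^{-1})}{(1-z_j^\varepsilon z_i)(1-z_j^\varepsilon z_i^{-1})},
\end{gather*}
where $T_j$ multiplies $z_j$ by $q$. By \cite{Ko}, $Dm_\lambda$ is a combination of the $m_\mu$, $\mu\leq\lambda$, with coefficients in $\mathbb{C}[q^{\pm1},t,t_0,\ldots,t_3]$ and leading coefficient
\begin{equation}\label{eig}
E_\lambda=\sum_{j=1}^n\Bigl(q^{-1}\theta t^{2n-j-1}(q^{\lambda_j}-1)+t^{j-1}(q^{-\lambda_j}-1)\Bigr),
\qquad\theta=t_0t_1t_2t_3 .
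\end{equation}
The Koornwinder polynomials are the monic eigenfunctions
\begin{equation}\label{mac}
p_\lambda=\Bigl(\prod_{\mu<\lambda}\frac{D-E_\mu}{E_\lambda-E_\mu}\Bigr)m_\lambda .
\end{equation}

Let $\cI(f)$ be the coefficient of $p_0=1$ in the expansion of $f\in\cH$. This is the normalized integral against Koornwinder's weight, continued rationally in the parameters (the virtual integral of \cite{R1}). We use two known identities between rational functions of the six parameters. The first \cite{Ko,D2,Sa} is
\begin{equation}\label{genorth}
\cI(p_\lambda p_\mu)=\delta_{\lambda\mu}\,\cN(\lambda),
\end{equation}
where, with $\theta_{ij}=q^{-1}\theta t^{2n-i-j}$,
\begin{equation}\label{norm}
\begin{split}
\cN(\lambda)={}&\prod_{i<j}
\frac{(t\theta_{ij},qt^{-1}\theta_{ij})_{\lambda_i+\lambda_j}}{(\theta_{ij},q\theta_{ij})_{\lambda_i+\lambda_j}}\,
\frac{(t^{j-i+1},qt^{j-i-1})_{\lambda_i-\lambda_j}}{(t^{j-i},qt^{j-i})_{\lambda_i-\lambda_j}}\\
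&\times\prod_{j}\frac{(qt^{n-j},q^{-1}\theta t^{n-j})_{\lambda_j}\prod_{0\leq r<r'\leq3}(t_rt_{r'}t^{n-j})_{\lambda_j}}{(\theta_{jj},q\theta_{jj})_{2\lambda_j}} .
\end{split}
\end{equation}
The second is the quotient of two instances of Gustafson's integral \cite{Gu}:
\begin{multline}\label{gus}
\cI\Bigl(\prod_j(t_1z_j^{\pm1})_N(t_3z_j^{\pm1})_M\Bigr)\\
=\prod_{j=1}^n\frac{(t_0t_1t^{j-1},t_1t_2t^{j-1})_N\,(t_0t_3t^{j-1},t_2t_3t^{j-1})_M\,(t_1t_3t^{j-1})_{N+M}}{(\theta t^{n+j-2})_{N+M}} .
\end{multline}

\begin{definition}
A linear functional $\phi$ on $\cH$ is \emph{symmetrizing} if $\phi(fDg)=\phi(gDf)$ for all $f,g\in\cH$.
\end{definition}

If the $p_\lambda$ exist and are orthogonal with respect to $\phi$, then $\phi$ is symmetrizing. The definition has the advantage of making sense also where the $p_\lambda$ have poles. Since $D1=0$, a symmetrizing functional satisfies $\phi\circ D=0$.

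\begin{lemma}\label{unique}
Consider nonzero parameter values, in a field containing $\mathbb{C}$, such that $q$ is not a root of unity, and $[i]\neq0$ and $\theta t^{2n-i-1}\notin q^{-\mathbb{N}}$ for $i=1,\ldots,n$. Then $\cI$ is regular at these values, and every symmetrizing functional $\phi$ equals $\phi(1)\cI$.
\end{lemma}
\begin{proof}
For $\lambda\neq0$ let $i$ be the multiplicity of the largest part, and put $\omega=e_1+\cdots+e_i$ (the $e_j$ are the unit vectors), $f=m_{\lambda-\omega}$ and $g=m_\omega$. Every symmetrizing functional annihilates $D(fg)+fDg-gDf$. This is a combination of the $m_\mu$, $\mu\leq\lambda$, with regular coefficients, the leading one being
\begin{equation}\label{clambda}
E_\lambda+E_\omega-E_{\lambda-\omega}
=(q^{-1}-1)\,[i]\,(1+q^{1-\lambda_1})(1-\theta t^{2n-i-1}q^{\lambda_1-1})\neq0 .
\end{equation}
Both claims follow by induction on $\lambda$.
\end{proof}

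\section{A discrete orthogonality measure with two cuts}\label{sec3}
Fix $k,l\geq1$ with $k+l=n$, fix $N,M\in\mathbb{N}$, and put $L=N+M$. By symmetry we may assume that $k\geq l$. In this section and the next the parameters are generic subject to \eqref{twocut}: we eliminate $t_1,t_3$ and work over $\mathbb{F}=\mathbb{C}(q,t,t_0,t_2)$. Note that no product $t_rt_{r'}t^{n-1}$ is then a power of $q$.

The grid consists of the points $\tau q^\nu=(\tau_1q^{\nu_1},\ldots,\tau_nq^{\nu_n})$, $\nu\in\Gamma$, where
\begin{gather*}
\tau=(t^{k-1}t_0,\ldots,tt_0,t_0,\;t^{l-1}t_2,\ldots,tt_2,t_2),\\
\Gamma=\{\nu\in\mathbb{Z}^n\mid N\geq\nu_1\geq\cdots\geq\nu_k\geq0,\ \ M\geq\nu_{k+1}\geq\cdots\geq\nu_n\geq0\}.
\end{gather*}
These points lie in distinct $W$-orbits, so restriction maps $\cH$ onto the space $\cF$ of all functions on the grid. The weights are
\begin{equation}\label{weight}
\begin{split}
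\Delta(\nu)={}&\prod_j\Bigl(\frac{q}{\theta t^{2(n-j)}}\Bigr)^{\nu_j}
\frac{1-\tau_j^2q^{2\nu_j}}{1-\tau_j^2}\prod_{r=0}^3\frac{(t_r\tau_j)_{\nu_j}}{(q\tau_j/t_r)_{\nu_j}}\\
&\times\prod_{i<j,\ \varepsilon=\pm1}
\frac{1-\tau_i\tau_j^\varepsilon q^{\nu_i+\varepsilon\nu_j}}{1-\tau_i\tau_j^\varepsilon}\,
\frac{(t\tau_i\tau_j^\varepsilon)_{\nu_i+\varepsilon\nu_j}}{(qt^{-1}\tau_i\tau_j^\varepsilon)_{\nu_i+\varepsilon\nu_j}} .
\end{split}
\end{equation}
For $\nu\in\Gamma$ no factor in a numerator or denominator vanishes. Hence
\begin{equation}\label{form}
\langle f,g\rangle=\sum_{\nu\in\Gamma}f(\tau q^\nu)\,g(\tau q^\nu)\,\Delta(\nu)
\end{equation}
is a nondegenerate bilinear form on $\cF$. The polynomials will be labeled by
\begin{equation}\label{Omega}
\Omega=\{\lambda\in\Lambda\mid\lambda_{l+1}\leq N,\ \ \lambda_{k+1}\leq M,\ \ \lambda_i+\lambda_{n+1-i}\leq L\ \ (1\leq i\leq l)\}.
\end{equation}

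\begin{theorem}\label{orthothm}
Let the parameters be generic subject to \eqref{twocut}.

a. The operator $D$ acts on $\cF$. Its eigenvalues there, counted with algebraic multiplicity, are the $E_\lambda$, $\lambda\in\Omega$. If $\lambda\notin\Omega$ and $p_\lambda$ is well-defined, then $p_\lambda$ vanishes on the grid.

b. If
\begin{equation}\label{good}
k-l\leq1\qquad\text{or}\qquad N-M\leq1,
\end{equation}
then the polynomials $p_\lambda$, $\lambda\in\Omega$, are well-defined and restrict to an orthogonal basis of $\cF$.

c. If \eqref{good} fails, then $D$ is not diagonalizable on $\cF$.
\end{theorem}

The proof will be completed in Section~\ref{sec4}. Its first step is the symmetry argument of \cite[Appendix A]{DS}.

\begin{proposition}\label{symprp}
The operator $D$ acts on $\cF$ and is symmetric with respect to \eqref{form}. Moreover, $\langle f,g\rangle=\langle1,1\rangle\,\cI(fg)$ for $f,g\in\cH$.
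\end{proposition}
\begin{proof}
Let $z=\tau q^\nu$ with $\nu\in\Gamma$. The denominators of $V_{\varepsilon j}(z)$ are nonzero. If $\nu+\varepsilon e_j\notin\Gamma$, then its numerator contains a vanishing factor, namely one of
\[
1-tz_j/z_{j-1},\quad1-tz_{j+1}/z_j,\quad1-t_1z_1,\quad1-t_0/z_k,\quad1-t_3z_{k+1},\quad1-t_2/z_n .
\]
So $D$ acts on $\cF$. For indeterminate $\tau$, formula \eqref{weight} gives
\begin{multline}\label{ratio}
\frac{\Delta(\nu+e_j)}{\Delta(\nu)}=\frac{q}{\theta t^{2n-2}}\,\frac{1-q^2z_j^2}{1-z_j^2}\prod_{r=0}^3\frac{1-t_rz_j}{1-qz_j/t_r}\\
\times\prod_{i\neq j,\ \varepsilon=\pm1}\frac{(1-tz_jz_i^\varepsilon)(1-qz_jz_i^\varepsilon)}{(1-z_jz_i^\varepsilon)(1-qt^{-1}z_jz_i^\varepsilon)}
=\frac{V_j(\tau q^\nu)}{V_{-j}(\tau q^{\nu+e_j})} .
\end{multline}
Thus $\Delta(\nu)V_j(\tau q^\nu)=\Delta(\nu+e_j)V_{-j}(\tau q^{\nu+e_j})$ whenever $\nu,\nu+e_j\in\Gamma$, which is the asserted symmetry. Lemma~\ref{unique} applies because $\theta t^{2n-i-1}=t^{n+1-i}q^{-L}$.
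\end{proof}

The next proposition is proved in Appendix~\ref{appa}.

\begin{proposition}\label{countprp}
One has $|\Omega|=\binom{k+N}{k}\binom{l+M}{l}=|\Gamma|$.
\end{proposition}

Let us write $\lambda\sim\mu$ if $E_\lambda=E_\mu$ in $\mathbb{F}$. Substituting $\theta=t^{2-n}q^{-L}$ in \eqref{eig} and comparing the powers of $t$, we see that $\lambda\sim\mu$ if and only if $\lambda_1=\mu_1$ and
\begin{equation}\label{pairs}
\{\lambda_j,\,L+1-\lambda_{n+2-j}\}=\{\mu_j,\,L+1-\mu_{n+2-j}\}\qquad(2\leq j\leq n)
\end{equation}
as unordered pairs.

\begin{lemma}\label{classlem}
Let $\lambda\in\Omega$ and $\mu\sim\lambda$. Then $\mu_j=\lambda_j$ unless $l+2\leq j\leq k$. In particular $\mu\in\Omega$. If \eqref{good} holds, then $\mu=\lambda$.
\end{lemma}
\begin{proof}
Let $2\leq j\leq l+1$ and assume inductively that $\mu_{j-1}=\lambda_{j-1}$. Then $\mu_j\leq\lambda_{j-1}<L+1-\lambda_{n+2-j}$ by \eqref{Omega}. So \eqref{pairs} gives $\mu_j=\lambda_j$ and $\mu_{n+2-j}=\lambda_{n+2-j}$. This proves the first claim, and the second follows because \eqref{Omega} involves only these parts. If $k\leq l+1$ there are no other parts. If $N\leq M+1$ and $l+2\leq j\leq k$, then $\lambda_j+\lambda_{n+2-j}\leq2N\leq L+1$, and likewise for $\mu$. Hence $\lambda_j$ and $\mu_j$ both equal the minimum of the pair \eqref{pairs}.
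\end{proof}

\begin{remark}
Condition \eqref{good} always holds for $n=2,3$. For $n=2$ the grid is a rectangle, while $\Omega$ is the trapezoid $\lambda_2\leq\min(N,M)$, $\lambda_1+\lambda_2\leq N+M$. In general, the partitions in $\Omega$ that are maximal under inclusion are those occurring in Okada's expansion \cite{Ok} of the product of Schur functions $s_{(N^k)}s_{(M^l)}$.
\end{remark}

\section{Orthonormalization and completeness}\label{sec4}
To treat all cases together, we omit the singular factors from \eqref{mac} and put
\begin{equation}\label{ptilde}
\tilde p_\lambda=\Bigl(\prod_{\mu<\lambda,\ \mu\not\sim\lambda}\frac{D-E_\mu}{E_\lambda-E_\mu}\Bigr)m_\lambda .
\end{equation}
If \eqref{good} holds and $\lambda\in\Omega$, nothing is omitted (Lemma~\ref{classlem}), so $p_\lambda=\tilde p_\lambda$ is well-defined. For $\lambda\in\Omega$, let $\cN^*(\lambda)\in\mathbb{F}\setminus\{0\}$ be obtained from \eqref{norm} by writing out the shifted factorials and deleting those factors of the numerator and denominator that vanish under \eqref{twocut}.

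\begin{theorem}\label{normthm}
Let the parameters be generic subject to \eqref{twocut}. Then
\begin{equation}\label{mass}
\langle1,1\rangle=\prod_{j=1}^n
\frac{(t_1\tau_j^{\pm1})_N\,(t_3\tau_j^{\pm1})_M\,(t^jq^{-L})_L}
{(t_0t_1t^{j-1},t_1t_2t^{j-1})_N\,(t_0t_3t^{j-1},t_2t_3t^{j-1})_M\,(t_1t_3t^{j-1})_L}\neq0 .
\end{equation}
One has $\langle\tilde p_\lambda,\tilde p_\mu\rangle=0$ if $\lambda\not\sim\mu$, and for every equivalence class $C\subset\Omega$
\begin{equation}\label{gram}
\det\bigl[\langle\tilde p_\lambda,\tilde p_\mu\rangle\bigr]_{\lambda,\mu\in C}=\langle1,1\rangle^{|C|}\prod_{\lambda\in C}\cN^*(\lambda).
\end{equation}
In particular, if \eqref{good} holds, then
\[
\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}\,\cN^*(\lambda)\,\langle1,1\rangle\qquad(\lambda,\mu\in\Omega).
\]
\end{theorem}

For the proof we keep the first relation in \eqref{twocut} and deform the second to $t_2t_3t^{l-1}=uq^{-M}$. Over $\mathbb{F}(u)$ the $E_\lambda$ are distinct, so all $p_\lambda$ exist and \eqref{genorth} holds. We have
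\[
\theta_{ij}=ut^{n+2-i-j}q^{-L-1},\quad t_0t_1t^{n-j}=t^{l+1-j}q^{-N},\quad t_2t_3t^{n-j}=ut^{k+1-j}q^{-M}.
\]
Let $\lambda\in\Omega$. The last two quantities produce no vanishing factor in \eqref{norm}, since $\lambda_{l+1}\leq N$ and $\lambda_{k+1}\leq M$. Neither does $q^{-1}\theta t^{n-j}$, since $\lambda_1\leq L$. The factors that vanish at $u=1$ therefore come from $qt^{-1}\theta_{ij}$ with $i+j=n+1$, from $\theta_{ij}$ and $q\theta_{ij}$ with $i+j=n+2$, and from $t\theta_{ij}$ with $i+j=n+3$. Each of them equals $1-u$. With $\lambda_{n+1}=0$, the order of $\cN(\lambda)$ at $u=1$ is thus
\begin{equation}\label{order}
\begin{split}
\ord(\lambda)=\sum_{1\leq i\leq n/2}\Bigl(&\chi(\lambda_i+\lambda_{n+1-i}>L)+\chi(\lambda_{i+1}+\lambda_{n+2-i}>L+1)\\
&-\chi(\lambda_{i+1}+\lambda_{n+1-i}>L)-\chi(\lambda_{i+1}+\lambda_{n+1-i}>L+1)\Bigr).
\end{split}
\end{equation}
Both zeros and poles occur, but they cancel in the product over $\Omega$.

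\begin{lemma}\label{ordlem}
One has $\sum_{\lambda\in\Omega}\ord(\lambda)=0$.
\end{lemma}
\begin{proof}
The terms of \eqref{order} with $i\leq l$ vanish by \eqref{Omega}. For $l<i\leq n/2$ let $\sigma_i$ be the involution of $\mathbb{Z}^n$ that replaces $\lambda_j$ by $L+1-\lambda_{n+2-j}$ for $i+1\leq j\leq n+1-i$. For $\lambda\in\Lambda$ we have $\sigma_i\lambda\in\Lambda$ if and only if
\[
\lambda_i+\lambda_{n+1-i}\geq L+1\geq\lambda_{i+1}+\lambda_{n+2-i}.
\]
Distinguishing whether $\lambda_{i+1}+\lambda_{n+1-i}$ is smaller than, equal to or larger than $L+1$, we obtain
\begin{equation}\label{order2}
\ord(\lambda)=\sum_{l<i\leq n/2}\chi(\sigma_i\lambda\in\Lambda)\,\operatorname{sgn}(L+1-\lambda_{i+1}-\lambda_{n+1-i}).
\end{equation}
Since $\sigma_i$ changes only parts with $l+2\leq j\leq k$, it preserves $\{\lambda\in\Omega\mid\sigma_i\lambda\in\Lambda\}$. It reverses the sign in the $i$th term, so this term sums to zero over $\Omega$.
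\end{proof}

\begin{proof}[Proof of Theorem~\ref{normthm}]
The polynomial $f$ to which $\cI$ is applied in \eqref{gus} vanishes at $\tau q^\nu$ for $0\neq\nu\in\Gamma$, because its value has the factor $(q^{\nu_1-N})_N(q^{\nu_{k+1}-M})_M$. Hence $f(\tau)=\langle f,1\rangle=\langle1,1\rangle\cI(f)$, which is \eqref{mass}.

Now read \eqref{ptilde} over $\mathbb{F}(u)$, with the same relation $\sim$. The $\tilde p_\lambda$ are regular at $u=1$ and unitriangular in the $m_\mu$. Expanding $m_\lambda$ in eigenfunctions shows that
\begin{equation}\label{block}
\tilde p_\lambda\in p_\lambda+\operatorname{Span}\{p_\mu\mid\mu<\lambda,\ \mu\sim\lambda\}.
\end{equation}
By \eqref{genorth}, $\cI(\tilde p_\lambda\tilde p_\mu)=0$ for $\lambda\not\sim\mu$, and
$\det[\cI(\tilde p_\lambda\tilde p_\mu)]_{\lambda,\mu\in C}=\prod_{\lambda\in C}\cN(\lambda)$.
The determinant is regular at $u=1$ by Lemma~\ref{unique}, so $\sum_{\lambda\in C}\ord(\lambda)\geq0$ for every class $C\subset\Omega$. As $\Omega$ is a union of classes, Lemma~\ref{ordlem} forces equality for each of them. The factors $1-u$ therefore cancel. Setting $u=1$ and using Proposition~\ref{symprp} completes the proof.
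\end{proof}

\begin{proof}[Proof of Theorem~\ref{orthothm}]
By Theorem~\ref{normthm} the Gram matrix of the $\tilde p_\lambda$, $\lambda\in\Omega$, is nonsingular. By Proposition~\ref{countprp} they restrict to a basis of $\cF$. This gives part b.

By \eqref{block}, $(D-E_\lambda)\tilde p_\lambda$ is a combination of the $\tilde p_\mu$ with $\mu<\lambda$ and $\mu\sim\lambda$. The coefficients are regular at $u=1$ by unitriangularity. So $D$ is triangular in our basis, with diagonal $E_\lambda$, $\lambda\in\Omega$. For $\lambda\notin\Omega$ the value $E_\lambda$ is not among these (Lemma~\ref{classlem}), and part a follows.

Suppose finally that $k\geq l+2$ and $N\geq M+2$. Put
\[
\mu=(N^k,0^l)\in\Omega,\qquad\kappa=\sigma_{l+1}\mu=(N^{l+1},(M+1)^{k-l-1},0^l)<\mu .
\]
If $\lambda\sim\mu$, then \eqref{pairs} gives $\lambda_{l+2}=\lambda_k\in\{N,M+1\}$. By Lemma~\ref{classlem} the class of $\mu$ is therefore $\{\kappa,\mu\}$. Only $i=l+1$ contributes to \eqref{order2} for $\mu$, and $\ord(\mu)=-1$. Write $D\tilde p_\mu=E_\mu\tilde p_\mu+c(u)\tilde p_\kappa$, so that
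\[
p_\mu=\tilde p_\mu+\frac{c(u)}{E_\mu-E_\kappa}\,\tilde p_\kappa .
\]
The denominator is a nonzero affine function of $u$. If $c(1)$ were zero, then $p_\mu$ and hence $\cN(\mu)=\cI(p_\mu^2)$ would be regular at $u=1$, a contradiction. So $\tilde p_\kappa$ and $\tilde p_\mu$ span a Jordan block in $\cF$.
\end{proof}

\section{Classification of the truncation conditions}\label{sec5}
We say that a functional $\phi$ on $\cH$ has \emph{finite support} if it vanishes on an ideal of finite codimension, or equivalently if the form $\phi(fg)$ has finite rank. Such a functional is a finite combination of values and derivatives at points. Derivatives have to be admitted because grid points can collide at special parameter values.

\begin{theorem}\label{classthm}
Let $q,t,t_0,\ldots,t_3\in\mathbb{C}^*$ with $q$ not a root of unity, and put $Q=q^{-\mathbb{N}}$. A nonzero symmetrizing functional of finite support exists if and only if, after a permutation of $t_0,\ldots,t_3$, one of the following holds:
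\begin{enumerate}
\item[(i)] $t_0t_1t^{n-1}\in Q$;
\item[(ii)] $t_0t_1t^{k-1}\in Q$ and $t_2t_3t^{n-k-1}\in Q$ for some $1\leq k<n$;
\item[(iii)] $t_0t_1t^{k-1}\in Q$ for some $1\leq k<n$, and $t^n\in Q$;
\item[(iv)] $t^n=1$ and $t\neq1$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{appb}. In particular, when $t^n\notin Q$ (for instance when $0<|q|,|t|<1$), conditions \eqref{onecut} and \eqref{twocut} are the only ones under which the Koornwinder polynomials can be orthogonal with respect to a finitely supported measure. Case (iv) is realized by a single point mass. Case (iii) involves the truncation $t^n=q^{-s}$ known from type $A$ \cite{DV}, and it leads to the following orthogonal system.

\begin{theorem}\label{cylthm}
Let $1\leq k<n$, $s\geq1$, $N\geq0$, and let $\zeta$ be a primitive $n$th root of unity. Put $q=v^n$, $t=\zeta v^{-s}$ and $t_0t_1t^{k-1}=q^{-N}$, with $v,t_0,t_2,t_3$ indeterminate. Define $\langle\cdot,\cdot\rangle$ by \eqref{weight} and \eqref{form} with
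\[
\tau_j=t^{n-j}t_0,\qquad\Gamma=\{\nu\in\Lambda\mid\nu_1-\nu_n\leq s,\ \nu_{n+1-k}\leq N\}.
\]
Then all $p_\lambda$ are well-defined and $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}\cN(\lambda)\langle1,1\rangle$. Those with $\lambda\in\Gamma$ form a basis of the functions on the grid, and the others vanish on it.
\end{theorem}
\begin{proof}
Here $t^n=q^{-s}$ and $t^i\notin q^{\mathbb{Z}}$ for $0<i<n$. Consequently the grid points lie in distinct orbits, the weights are finite and nonzero, and the $V_{\varepsilon j}$ are finite on the grid. The proof of Proposition~\ref{symprp} applies, the two new boundaries of $\Gamma$ being accounted for by the factors $1-tz_1/z_n$ and $1-t_1z_{n+1-k}$. Lemma~\ref{unique} gives $\langle f,g\rangle=\langle1,1\rangle\cI(fg)$, and in particular $\langle1,1\rangle\neq0$.

By \cite{D1} the $p_\lambda$ are joint eigenfunctions of $n$ triangular operators with matrix elements regular in the parameters, and the joint eigenvalue determines the $W$-orbit of the point with coordinates $(\theta/q)^{1/2}t^{n-j}q^{\lambda_j}$. For our parameters these orbits are distinct. So in each factor of \eqref{mac} we may replace $D$ by an operator that separates $\mu$ from $\lambda$, and $p_\lambda$ is regular. No denominator of \eqref{norm} vanishes. The only numerators that can vanish are $(t^n)_{\lambda_1-\lambda_n}$ and $(t_0t_1t^{k-1})_{\lambda_{n+1-k}}$, so $\cN(\lambda)\neq0$ exactly for $\lambda\in\Gamma$. The theorem follows from \eqref{genorth} and a comparison of dimensions.
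\end{proof}

\begin{remark}
Theorem~\ref{classthm} holds at every parameter value, whereas the orthogonal bases are obtained for generic parameters, as in \cite{DS}. At special values, including case (iii) with $t^i\in q^{\mathbb{Z}}$ for some $0<i<n$, we prove the existence of the functional but make no claim about an orthogonal basis.
\end{remark}

\section{Positivity domains and the discrete transform}\label{sec6}
We return to the weights of Section~\ref{sec3}. The convention $k\geq l$ is not needed here, so the two cuts may be interchanged. Let $q=e^{-\alpha}$ or $q=e^{i\alpha}$ with $\alpha>0$, and put
\begin{gather*}
t=q^g,\qquad t_0=q^a,\quad t_1=q^{-a'},\quad t_2=q^c,\quad t_3=q^{-c'},\\
a'=a+(k-1)g+N,\qquad c'=c+(l-1)g+M .
\end{gather*}
Writing $z_j=q^{x_j}$, we view a grid point as a configuration of $k$ particles in the cut $[a,a']$ and $l$ particles in the cut $[c,c']$.

\begin{proposition}\label{posprp}
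Let $g>0$ and $a,c>g/2$. If $q=e^{i\alpha}$, assume also that $\alpha(2\max(a',c')+g+1)<2\pi$. Then $0<\Delta(\nu)<\infty$ for all $\nu\in\Gamma$ in each of the following cases:
\begin{enumerate}
\item[(1)] $N-M\in\{0,1\}$, and $c-a-kg$ and $c-a+lg$ lie in $(0,1)$;
\item[(2)] $N-M+k-l\in\{0,1\}$, and $c-a-k(g-1)$ and $c-a+l(g-1)$ lie in $(0,1)$;
\item[(3)] $k-l\in\{0,1\}$ and $N<c-a<g-M$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\Delta(0)=1$, it suffices to show that \eqref{ratio} is positive when a particle moves from $x$ to $x+1$ within $\Gamma$. Express each factor $1-q^\xi$ through $\sinh(\alpha\xi/2)$ or $\sin(\alpha\xi/2)$. The powers of $q$ cancel, and by the bound on $\alpha$ each factor has the sign of $\xi$. The factors involving sums of positions are positive, and so is the contribution of each other particle of the same cut. If $[b,b']$ is the other cut and $y$ runs over its particles, then \eqref{ratio} has the sign of
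\begin{equation}\label{sign}
\frac{b'-x}{x+1-b}\ \prod_y\frac{x-y+g}{x-y}\ \prod_y\frac{x+1-y}{x+1-y-g} .
\end{equation}

Put $e=0$ in case (1), $e=1$ in case (2), and $h=g-e$. Then $c-a+jh\in(0,1)$ for $-k\leq j\leq l$. This gives $|c-a|<1$ and $|c'-a'|<1$, so the first quotient is positive. It also shows that for $d=x-y$ the numbers $d-h,d,d+h$ lie strictly between the same two consecutive integers. The contribution of $y$ thus has the sign of $(d+e)(d+1)/\bigl(d(d+1-e)\bigr)$, which is positive.

In case (3), the position of the $j$th lowest particle of the second cut minus that of the $i$th lowest particle of the first always lies strictly between $(j-i)g$ and $(j-i+1)g$. So the two kinds of particles alternate. If the moving particle has an upper neighbor, then $b'-x>0$ and the first product has exactly one negative factor. Otherwise $b'-x<0$ and it has none. In the same way exactly one of $x+1-b$ and the factors of the second product is negative. Hence \eqref{sign} is positive.
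\end{proof}

In all three cases Theorem~\ref{orthothm}b applies (after ordering the cuts). The $\tilde p_\mu$ with $\mu\notin\Omega$ vanish on the grid, being orthogonal to a basis. On the grid we therefore have
\[
p_\lambda=m_\lambda-\sum_{\mu\in\Omega,\ \mu<\lambda}\frac{\langle m_\lambda,p_\mu\rangle}{\cN^*(\mu)\langle1,1\rangle}\,p_\mu\qquad(\lambda\in\Omega).
\]
Consider a point of one of the three domains at which the products $\cN^*(\lambda)$, $\lambda\in\Omega$, are finite and nonzero; such points form a dense open subset. By induction the values $p_\lambda(\tau q^\nu)$ are regular and real there. Hence
\[
K_{\lambda,\nu}=p_\lambda(\tau q^\nu)\Bigl(\frac{\Delta(\nu)}{\cN^*(\lambda)\langle1,1\rangle}\Bigr)^{1/2}
\qquad(\lambda\in\Omega,\ \nu\in\Gamma)
\]
is a real orthogonal matrix. It defines a unitary transform $\ell^2(\Gamma)\to\ell^2(\Omega)$ that diagonalizes $\Delta^{1/2}D\Delta^{-1/2}$. We do not claim that the three domains exhaust the positive cases.

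\appendix
\section{Enumeration of the labels}\label{appa}
We prove Proposition~\ref{countprp}. Put $A=l+M$ and $B=k+N$. Every $\lambda\in\Omega$ has $\lambda_1\leq L$. The partitions with $\lambda_1\leq L$ correspond bijectively to the $n$-element subsets $P=\{y_i=L-\lambda_i+i\}$ of $\{1,\ldots,A+B\}$. The mirror image of $P$ is $P'=\{y_i'=\lambda_{n+1-i}+i\}$. Let $d(y)$ and $d'(y)$ count the elements $\leq y$ of $P$ and $P'$, so that $d(y)+d'(A+B-y)=n$.

The conditions \eqref{Omega} say that $y'_l\leq A<y_{l+1}$ and $y_i'\leq y_i$ for $i\leq l$. They are equivalent to
\begin{equation}\label{ballot}
d(m)\leq r\leq d'(m),\qquad d(y)\leq d'(y)\quad(0\leq y\leq m)
\end{equation}
with $(m,r)=(A,l)$. The inequalities $d(A)\leq l\leq d'(A)$ are equivalent to $d(B)\leq k\leq d'(B)$. If $A>B$, they imply $d(y)\leq l\leq k\leq d'(y)$ for $B\leq y\leq A$, and so we may take $(m,r)=(B,k)$ instead. Thus we can assume that $2m\leq A+B$.

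The set $P$ is now determined by $P\cap[1,m]$, by $P'\cap[1,m]$, and by an unconstrained subset of the $A+B-2m$ middle positions. Let the first two sets have sizes $i\leq j$. The number of pairs with $d\leq d'$ on $[0,m]$ is
\[
\binom mi\binom mj-\binom m{i-1}\binom m{j+1}.
\]
Indeed, exchanging the tails after the first violation maps the other pairs bijectively onto all pairs of sizes $j+1$ and $i-1$. For fixed $i+j=w$ the sum over $i\leq r\leq j$ telescopes to $\binom mr\binom m{w-r}$. By Vandermonde's convolution,
\[
|\Omega|=\binom mr\sum_w\binom m{w-r}\binom{A+B-2m}{n-w}=\binom mr\binom{A+B-m}{n-r}=\binom Al\binom Bk .
\]

\section{Proof of the classification}\label{appb}
In this appendix the parameters are nonzero complex numbers and $q$ is not a root of unity. We write $\mathbf{t}=(t_0,\ldots,t_3)$ and
\[
\pi_m(a)=\prod_{j=1}^m(1-az_j)(1-a/z_j).
\]
The proof rests on two lemmas. The first extends a familiar parameter shift of Koornwinder's weight to arbitrary symmetrizing functionals. It uses relations of the kind introduced by Aomoto for the Selberg integral \cite{Ao}.

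\begin{lemma}\label{shiftlem}
If $\phi$ is symmetrizing for $\mathbf{t}$, then $f\mapsto\phi(\pi_n(t_0)f)$ is symmetrizing for $(qt_0,t_1,t_2,t_3)$.
\end{lemma}
\begin{proof}
Put $x=z_1$ and $\mathcal{B}=\mathbb{C}[x^{\pm1}]\otimes\cH_{n-1}\supset\cH$, and let $\iota$ be the involution $x\mapsto1/(qx)$ of $\mathcal{B}$. For $h\in\mathcal{B}$ put
\[
\nabla h=\sum_{j,\varepsilon}V_{\varepsilon j}(z)\,h(z_j^\varepsilon;z_1,\ldots,\widehat{z_j},\ldots,z_n).
\]
Then $fDg-gDf=\nabla(f\,\iota g-g\,\iota f)$ for $f,g\in\cH$.

The span $\mathcal{B}_0$ of the products $f\,\iota g$ is an algebra containing $\cH$. Applying $\iota-1$ to the power sums shows that it contains $(q^m-1)(x^m-(qx)^{-m})$ for $m\geq1$. With $y=x-1/(qx)$ and $w=x+1/(qx)$, these elements span $y\mathbb{C}[w]$. Hence $\mathcal{B}_0$ contains $y\mathbb{C}[w]+y^2\mathbb{C}[w]=y\mathbb{C}[x^{\pm1}]$. Since $\mathcal{B}$ is generated by $\cH$ and $x^{\pm1}$, we get $y\mathcal{B}\subset\mathcal{B}_0$. Every $h$ with $\iota h=-h$ is divisible by $y$, and so $2h=h-\iota h$ is a sum of elements $f\,\iota g-g\,\iota f$.

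It follows that $\phi$ is symmetrizing if and only if $\phi(\nabla h)=0$ whenever $\iota h=-h$. If $\nabla'$ refers to the shifted parameters, then $\pi_n(t_0)\nabla'h=\nabla(\eta h)$, where $\eta=\pi_n(t_0)(1-qt_0x)/(1-t_0x)\in\mathcal{B}$ is $\iota$-invariant. The lemma follows.
\end{proof}

The second lemma lowers the number of variables. For $0\leq k\leq n$ define the surjection $\rho_k:\cH_n\to\cH_{n-k}$ by
\[
\rho_kf=f(z',t^{k-1}t_0,\ldots,tt_0,t_0),\qquad z'=(z_1,\ldots,z_{n-k}).
\]
Let $J_k$ be its kernel and put $J_{n+1}=\cH_n$. The ideal $\rho_k(J_{k+1})$ is generated by $\pi_{n-k}(t^kt_0)$. For $k\geq1$ put
\[
\gamma_k=[k]\prod_{r=1}^3(1-t_0t_rt^{k-1}).
\]

\begin{lemma}\label{freezelem}
a. If $[k]=0$, then $\rho_kD=D'\rho_k$, where $D'$ is Koornwinder's operator in $n-k$ variables with the same parameters. If $t_0t_1t^{k-1}=1$, the same holds with the parameters $\mathbf{t}'=(t^kt_0,t^kt_1,t_2,t_3)$ in $D'$. (For $k=n$ we put $D'=0$.)

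b. If $J$ is a proper $D$-stable ideal containing $\pi_n(t_0)$, then $J_k\subset J$ and $\gamma_k=0$ for some $1\leq k\leq n$.
\end{lemma}
\begin{proof}
Put $x=t^{k-1}t_0$ and first let the parameters be generic. Of the coefficients of $D$ that shift one of the $k$ specialized variables, only the one for $x\mapsto qx$ survives. Telescoping the products gives
\begin{equation}\label{restrict}
\rho_k(Df)=D^{(k)}\rho_kf+\gamma_k\,\frac{\pi_{n-k}(tx)}{\pi_{n-k}(x)}\cdot
\frac{(\rho_{k-1}f)(z',qx)-(\rho_{k-1}f)(z',x)}{1-qx^2}.
\end{equation}
Here $D^{(k)}$ is Koornwinder's operator in $z'$ with each $V_{\varepsilon j}$ multiplied by
\[
\frac{(1-t^kt_0z_j^\varepsilon)(1-tz_j^\varepsilon/t_0)}{(1-t_0z_j^\varepsilon)(1-t^{1-k}z_j^\varepsilon/t_0)} .
\]
The last numerator in \eqref{restrict} is divisible by $1-qx^2$, so the identity extends to all parameter values. Part a is now immediate.

In part b we have $J_1\subset J$. Let $k\leq n$ be maximal with $J_k\subset J$. Choose $f$ with $\rho_{k-1}f=\pi_{n-k+1}(x)$. Then $f\in J_k$, so $Df\in J$, and \eqref{restrict} gives
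$\rho_k(Df)=(1-q^{-1})\gamma_k\pi_{n-k}(t^kt_0)$.
If $\gamma_k\neq0$, this implies $J_{k+1}\subset J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classthm}, necessity]
We use induction on $n$. Let $\phi\neq0$ be symmetrizing and of finite support. Repeated application of Lemma~\ref{shiftlem} to the four parameters gives symmetrizing functionals $\phi_{\mathbf m}$ of finite support for the parameters $(q^{m_0}t_0,\ldots,q^{m_3}t_3)$, $\mathbf{m}\in\mathbb{N}^4$.

\emph{Case 1: some $\phi_{\mathbf m}$ is zero.} Each of (i)--(iv) for shifted parameters implies the same condition for $\mathbf{t}$. After shifting and permuting we may therefore assume that $\phi\neq0$ and $\phi(\pi_n(t_0)\cH)=0$. The ideal $J=\{f\mid\phi(f\cH)=0\}$ is proper and $D$-stable. By Lemma~\ref{freezelem}, $\phi=\phi'\circ\rho_k$ for some $k$ with $\gamma_k=0$, where $\phi'\neq0$ has finite support and is symmetrizing for $D'$. If $k=n$, then $\gamma_n=0$ gives (i) or (iv). Otherwise one of (i)--(iv) holds for $D'$ by induction.

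If $[k]=0$, then $t^k=1$, and the same condition holds for $D$. If not, we may assume that $t_0t_1t^{k-1}=1$, so that $D'$ has the parameters $\mathbf{t}'$. There are three possibilities.
\begin{itemize}
\item Condition (i) holds for $D'$, say $t'_rt'_{r'}t^{n-k-1}\in Q$. For $\{r,r'\}=\{0,1\}$ this says that $t^n\in Q$, and we get (iii). For $\{r,r'\}=\{2,3\}$ we get (ii). For the other pairs it says that $t_rt_{r'}t^{n-1}\in Q$, which is (i).
\item Condition (ii) holds for $D'$. The product of its two relations is $t_2t_3t^{n-1}\in Q$, which is (i).
\item Condition (iii) or (iv) holds for $D'$. Then $t_0t_1t^{n-1}=t^{n-k}\in Q$, which is (i).
\end{itemize}

\emph{Case 2: no $\phi_{\mathbf m}$ is zero.} We show that (iv) holds. Keep $q,t$ fixed. For an ideal $J$ of finite codimension, let $X(J)\subset(\mathbb{C}^*)^4$ be the set of $\mathbf{t}$ admitting a nonzero symmetrizing functional that vanishes on $J$. This asks for a nonzero solution of a homogeneous linear system in finitely many unknowns, with coefficients polynomial in $\mathbf{t}$. So $X(J)$ is Zariski closed. If $\phi$ vanishes on $J$, so do all $\phi_{\mathbf m}$. Their parameters are Zariski dense, and hence $X(J)=(\mathbb{C}^*)^4$.

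Choose $J$ of minimal codimension with $X(J)=(\mathbb{C}^*)^4$. We now pick new parameters. Let $t_0$ be a coordinate of a common zero of $J$, and choose $t_1,t_2,t_3$ such that $t_rt_{r'}\notin q^{\mathbb{Z}}t^{\mathbb{Z}}$ for $r\neq r'$. Let $\psi\neq0$ be symmetrizing for these parameters and zero on $J$. Since $\pi_n(t_0)$ is not invertible in the finite-dimensional algebra $\cH/J$, the ideal $J'=\{f\mid\pi_n(t_0)f\in J\}$ is strictly larger than $J$. The $\psi_{\mathbf m}$ with $m_0\geq1$ vanish on $J'$. If they were all nonzero, we would get $X(J')=(\mathbb{C}^*)^4$, contrary to minimality. So Case 1 applies to $\psi$. Our choice excludes (i)--(iii), and (iv) remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classthm}, sufficiency]
In case (iv), the functional $\rho_n$ is symmetrizing by Lemma~\ref{freezelem}a.

For the other cases we use a limit. Let the parameters depend rationally on $\epsilon$, taking the desired values at $\epsilon=0$. Suppose that $\phi_\epsilon$ is a nonzero symmetrizing functional of finite rank over $\mathbb{C}(\epsilon)$, and that the moments $\phi_\epsilon(m_\lambda)$ have poles of bounded order at $\epsilon=0$. Then the leading coefficient of $\phi_\epsilon$ at $\epsilon=0$ is nonzero and symmetrizing. It has finite rank because the vanishing of minors passes to the limit. This settles (i) and (ii): take the measure of \cite{DS} or of Section~\ref{sec3} along a generic line, in the free parameters, through the given point.

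Consider (iii), with $t_0t_1t^{k-1}=q^{-N}$. If $t^n=1$, then (i) or (iv) holds. So we may assume that $t^n\neq1$, and then $t$ is not a root of unity. We use induction on $N$. Suppose first that $t_0t_1t^{j-1}=1$ for some $1\leq j\leq n$, as is the case when $N=0$. Then $\rho_jD=D'\rho_j$, and $t_0't_1't^{n-j-1}=t^n\in Q$. So either $j=n$, and $\rho_n$ is the required functional, or $D'$ satisfies (i), and we compose its functional with $\rho_j$.

Otherwise multiply $t_2$ and $t_3$ by $1+\epsilon$. For all but countably many $\epsilon$ we have $\gamma_1\cdots\gamma_n\neq0$, and Lemma~\ref{unique} applies both to $\mathbf{t}$ and to $(qt_0,t_1,t_2,t_3)$. Fix such an $\epsilon$, and let $J$ be the ideal of all $f$ for which $\cI(f\,\cdot)$ has finite support. By Lemma~\ref{shiftlem}, Lemma~\ref{unique} and the induction hypothesis, $\pi_n(t_0)\in J$.

The ideal $J$ is $D$-stable. Indeed, $\cI((Df)\,\cdot)=\cI(f\,\cdot)\circ D$, and composition with $D$ preserves finite support: if $g$ vanishes to sufficiently high order at a point and at its $2n$ shifts, then $Dg$ vanishes to any prescribed order at that point. Lemma~\ref{freezelem}b now gives $J=\cH$, so $\cI$ has finite rank.

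This holds for uncountably many $\epsilon$. Some bound on the rank therefore holds for infinitely many of them, and hence over $\mathbb{C}(\epsilon)$. Only finitely many of the coefficients \eqref{clambda} vanish at $\epsilon=0$, so the recursion in the proof of Lemma~\ref{unique} bounds the pole orders of the moments. The limit argument completes the proof.
\end{proof}

\end{document}
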